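# A short proof of the optimal rate for ranking the rows of a bi-isotonic matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilliat, Carpentier and Verzelen determined, up to logarithms, the minimax risk of recovering the row order of a noisy, partially observed bi-isotonic matrix. They also attained it in polynomial time. We give a short, self-contained proof of their upper and lower bounds, for all dimensions, noise levels and sampling efforts. Our estimator repeats a single step a doubly logarithmic number of times. The step builds an approximate envelope for each row and uses it as a weight vector for comparing rows. As a by-product, the logarithmic factor for full observations drops from $\log^{11}$ to $\log^{5/2}$.

## 1. Introduction

### The problem

Let $n\ge2$ and $d\ge1$. Call $M\in[0,1]^{n\times d}$ *admissible* if each row $M_i$ is nondecreasing and the rows form a chain in the coordinatewise order. Sorting the rows gives a bi-isotonic matrix $M^*$. An estimator is a permutation $\hat\pi$ of $[n]$, and its loss is

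$$\mathcal L(\hat\pi)=\sum_i\|M_i-M^*_{\hat\pi(i)}\|^2 .$$

An observation of entry $(i,k)$ is $M_{ik}+\varepsilon$. The noise variables are independent and $\zeta$-subGaussian, meaning $\mathbb E e^{t\varepsilon}\le e^{\zeta^2t^2/2}$ for all $t$. There are two models.

* In the *full model*, each entry is observed $\Upsilon$ times.
* In the *Poisson model*, each entry is observed an independent Poisson$(\lambda)$ number of times.

For $\sigma>0$ put

$$s=\frac{\sqrt{nd}}{\sigma},\qquad D=\min\Big\{nd,\ s,\ \big((n\wedge d)s\big)^{2/3}\Big\},\qquad R(\sigma)=\sigma^2\big(n+\sqrt{nD}\big),$$

and let $R(0)=0$. Expanding gives

$$R(\sigma)=\sigma^2\Big[n+n\sqrt d\wedge\frac{n^{3/4}d^{1/4}}{\sigma^{1/2}}\wedge\frac{nd^{1/6}}{\sigma^{1/3}}\wedge\frac{n^{2/3}\sqrt d}{\sigma^{1/3}}\Big],$$

which is exactly the rate $\mathcal R_F(n,d,\sigma)$ of [1].

We write $\lesssim$ for an inequality up to a universal constant, and $\|\cdot\|$ for the Euclidean or operator norm. Inequalities, minima and absolute values of vectors and matrices are entrywise.

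### Previous results

Mao, Pananjady and Wainwright [3] found the minimax risk of estimating $M$ when $n\ge d$. For $n=d$ and $\zeta=\lambda=1$ it is of order $n$, and they reached $n^{5/4}$ in polynomial time. Liu and Moitra [2] reached $n^{1+o(1)}$ in the square case, using $n^{o(1)}$ observations per entry.

The general theorem is due to Pilliat, Carpentier and Verzelen [1]. We use the numbering of the arXiv version.

* In the full model with $\log^8$ samples, a polynomial-time estimator has loss $\lesssim\log^{11}\cdot R(\zeta)$ with high probability (Theorem 2.3).
* In the Poisson model, a polynomial-time estimator has risk at most $\mathrm{polylog}\cdot[R(\zeta/\sqrt\lambda)+\frac n\lambda e^{-\lambda/\mathrm{polylog}}]$ (Theorem 4.3).
* These bounds are nearly optimal (Theorems 2.1 and 4.1).

We know of no other proof of this theorem. The later algorithm of [4] does not use monotonicity along rows, and gives $n^{7/6}$ in the square case. The paper [5] treats a level-set loss. See [6] for a survey.

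### Results

**Theorem A.** Let $\zeta>0$ and $L\ge\log(4nd)$. There are polynomial-time estimators with the following guarantees for every admissible $M$.

1. In the full model with $\Upsilon\ge5\lceil\log_2L\rceil+1$, with probability at least $1-e^{-L}$,
$$\mathcal L(\hat\pi)\lesssim L^{5/2}R(\zeta)+nde^{-L}.$$
2. In the Poisson model, for every $\lambda>0$,
$$\mathbb E\,\mathcal L(\hat\pi)\lesssim L^{3}R(\zeta/\sqrt\lambda)+L^{5/2}\,\frac n\lambda\,\mathbf 1\{\lambda<16L\}+nde^{-L}.$$

**Theorem B.** Let the noise be $N(0,\zeta^2)$ with $\zeta\ge0$. Every estimator satisfies

$$\sup_M\mathbb E\,\mathcal L(\hat\pi)\gtrsim\begin{cases}R(\zeta/\sqrt\Upsilon)\wedge nd&\text{in the full model,}\\[2pt] \big[R(\zeta/\sqrt\lambda)+\frac n\lambda e^{-2\lambda}\big]\wedge nd&\text{in the Poisson model.}\end{cases}$$

These statements contain the four theorems of [1] listed above, with a different estimator. To see this, write $\zeta_-=\zeta\wedge1$.

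* In A.1 take $L=\log(4nd/(\delta\zeta_-^2))$. The failure probability is at most $\delta$, and $nde^{-L}\le R(\zeta)$. The bound $\mathcal L\le nd$ always holds.
* In A.2 take $L=\log(4nd(\lambda\vee1)/\zeta_-^2)$. Then $nde^{-L}\le R(\zeta/\sqrt\lambda)$, and $\mathbf 1\{\lambda<16L\}\le e^{1-\lambda/(16L)}$.
* In Theorem B use $R(\zeta/\sqrt\Upsilon)\ge R(\zeta)/\Upsilon$.

As in [1], the estimators know $\zeta$ and $\lambda$.

### What is new

The difference $\Delta\ge0$ of two rows satisfies $\|\Delta\|^2\le\langle w,\Delta\rangle$ for any envelope $w\ge\Delta$. If the $w$-weighted sums of a fresh sample cannot order the two rows, then $\langle w,\Delta\rangle$ is at most about $\sigma\|w\|$. So envelopes of total squared norm $\sigma^2D$ give total loss about $\sigma^2\sqrt{nD}$. This explains the rate.

We construct such envelopes up to a small residual. The result is a single inequality, of the form $\Phi_{\rm new}\lesssim K+\sqrt{K\Phi_{\rm old}}$, where $K$ is the target rate and the potential $\Phi$ bounds the loss. The table shows what this replaces.

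| Proof in [1] | This proof |
|---|---|
| Sorting tree with two coupled trisections at each node | Sort, then cover by overlapping intervals |
| Search over heights and two scales, with level-set decompositions | One stopping rule per column, and one count for all four regimes |
| Separate row-sum and thresholded PCA comparisons | One weight vector per row of each group |
| Contraction by $1-1/\mathrm{polylog}$, using $\log^8$ samples | Square-root recursion, using $O(\log\log)$ samples |
| Modified algorithm and second analysis for sparse data | One analysis |

Several ingredients are borrowed. Using the local variation of the mean row, and choosing nonnegative weights spectrally, come from [2]. From [1] we take the use of neighbouring rows, debiasing by a second sample, the merging of columns for sparse data, and the staircase prior. Comparison graphs with nested thresholds appear in [4]. The stopping rule is in the style of Lepski [8], and the spectral truncation in the style of Chatterjee [9].

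We use no result from these papers. Besides textbook facts, we use only the Hardy–Littlewood maximal inequality [7]: for $v\in\ell_2(\mathbb Z)$,

$$\sum_k\Big(\sup_{r\ge1}\frac1r\sum_{k\le k'<k+r}|v_{k'}|\Big)^2\le4\sum_kv_k^2. \tag{1}$$

## 2. Samples, tests and the potential

To treat both models together, call a *sample* a matrix

$$Y=M+F+E.$$

Here $E$ has independent $\sigma$-subGaussian entries. The unknown matrix $F$ is deterministic, and each of its rows has $\ell_1$ norm at most a known $\beta\in\{0,1\}$. It may change from sample to sample. It is needed only for sparse data, so one may take $\beta=0$ on a first reading.

**Proposition 1.** Let $L\ge\log(4nd)$ and $T=\lceil\log_2L\rceil$. From $5T+1$ independent samples one can compute $\hat\pi$ in polynomial time such that, with probability at least $1-e^{-L}$,

$$\mathcal L(\hat\pi)\lesssim K:=L^{5/2}R(\sigma)+L^{3/2}\beta n+nde^{-L}.$$

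**Noise bounds.** Put $\tau=16\sigma\sqrt L$. Let $E$ consist of $p$ rows of a noise matrix, and let $B$ be a fixed matrix of suitable size. Each of the bounds

$$|\langle B,E\rangle|\le\tau\|B\|_F, \tag{2}$$

$$\|EB\|\le\tau\big(\|B\|_F+\sqrt p\,\|B\|\big) \tag{3}$$

fails with probability at most $e^{-15L}$.

The first is the subGaussian tail bound. For the second, normalize $\sigma=\|B\|=1$, fix a unit vector $v$, and let $g$ be a standard Gaussian vector. As in [10],

$$\mathbb Ee^{\|v^\top EB\|^2/4}=\mathbb Ee^{v^\top EBg/\sqrt2}\le\mathbb Ee^{\|Bg\|^2/4}\le e^{\|B\|_F^2/2}.$$

Apply Markov's inequality on a $\frac12$-net of the sphere with at most $5^p$ points. With the required probability, $\|EB\|^2\le8\|B\|_F^2+16(15L+p\log5)$, which implies (3).

We will use (2) and (3) at most $34L^2n^2d\le e^{5L}$ times. Each time, $B$ and the set of rows are determined by $M$, the matrices $F$, and earlier samples. So with probability at least $1-e^{-L}$ all these bounds hold. We argue on that event.

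**Tests.** A *test* is a nonzero vector $w\in[0,1]^d$. Its tolerance is $\nu(w)=\tau\|w\|+\beta$. For a finite set $W$ of tests define the seminorm

$$\|v\|_W=\max_{w\in W}\frac{|\langle w,v\rangle|}{\nu(w)},\qquad \|v\|_\emptyset=0 .$$

By (2) and the bound on $F$, a fresh sample satisfies $\|Y_i-M_i\|_W\le1$ for all $i$.

**The potential.** Let $\Phi(W,u)$ be the maximum of $\sum_i\|M_i-M_{\pi(i)}\|^2$ over the permutations $\pi$ with $\|M_i-M_{\pi(i)}\|_W\le u$ for all $i$.

For a set $P$ of $p$ rows, let $J$ be the $p\times p$ centering projection, and put

$$\Theta=JM_P,\qquad V_P=\|\Theta\|_F^2=\frac1p\sum_{\{i,j\}\subset P}\|M_i-M_j\|^2 .$$

Consider disjoint sets $P$ such that $\|M_i-M_j\|_W\le u$ within each set. Permuting each set uniformly at random shows that

$$2\sum_PV_P\le\Phi(W,u). \tag{4}$$

## 3. One round

A round takes a set $W$ of tests, a number $u\ge4$ and five fresh samples. It returns a larger set $W'$. We analyse each of its four steps as we define it.

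### Step 1. Sort and group

Take one sample $Y$. Draw an arrow $i\to j$ if $\langle w,Y_j-Y_i\rangle>2\nu(w)$ for some $w\in W$. An arrow implies $\langle w,M_j-M_i\rangle>0$, and hence $M_i\le M_j$ with $M_i\ne M_j$. So the graph is acyclic.

Sort the graph topologically (off our event, any order will do). **Relabel the rows by their positions.** Then

$$\langle w,Y_x-Y_y\rangle\le2\nu(w)\qquad(x\le y,\ w\in W). \tag{5}$$

Call an interval of $[n]$ *tight* if $\|Y_x-Y_y\|_W\le u+6$ for all $x,y$ in it. Choose greedily a maximal set of *centres* $c_1<c_2<\cdots$, no two of which lie in a common tight interval. Let $\mathcal N(I)$ be the union of the tight intervals that meet $I$. Each centre $c$ defines two intervals:

$$\text{the \emph{core} }\ \mathcal N^2(\{c\}),\qquad\text{the \emph{group} }\ P=\mathcal N^3(\{c\}).$$

Sums over $P$ run over the groups, one for each centre.

**Lemma 2.**

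(a) The sorted order has loss at most $\Phi(W,4)$.

(b) Let $x<y$. If $\|M_x-M_y\|_W\le u$ or $M_y\le M_x$, then $[x,y]$ is tight.

(c) Any two rows with $\|M_x-M_y\|_W\le u$ lie in a common core. Every row after a group is $\ge$ every row of its core, and every row before the group is $\le$ every row of its core.

(d) Each position lies in at most six groups, and $\sum_PV_P\le3\Phi(W,16u)$.

*Proof.* (a) Fix $w\in W$ and put $a_x=\langle w,M_x\rangle/\nu(w)$. By (5), $a_x\le a_y+4$ for $x\le y$. Hence the $x$-th smallest of these numbers is within $4$ of $a_x$. That number is $\langle w,M^*_x\rangle/\nu(w)$, so $\|M_x-M_x^*\|_W\le4$.

(b) In both cases $\langle w,Y_y-Y_x\rangle\le(u+2)\nu(w)$ for all $w\in W$. For $z,z'\in[x,y]$, write
$$Y_z-Y_{z'}=(Y_z-Y_y)+(Y_y-Y_x)+(Y_x-Y_{z'})$$
and apply (5) to the first and last terms.

(c) By maximality, each position shares a tight interval with a centre. The first claim now follows from (b). No tight interval joins the core of $P$ to a position outside $P$, so (b) also gives the second claim.

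(d) A tight interval contains at most one centre. So each application of $\mathcal N$ passes at most one more centre on each side, and the group of $c_t$ lies strictly between $c_{t-3}$ and $c_{t+3}$, whenever these exist. Groups whose indices agree modulo $6$ are therefore disjoint.

Two positions in a group are joined by at most six tight intervals. Hence $\|M_x-M_y\|_W\le6(u+6)+2\le16u$. Apply (4) to each residue class. ∎

### Step 2. Choose a window for each column

Extend $M$ and the samples to $\mathbb Z^2$. The new entry $(x,k)$ is $0$ if $x\le0$ or $k\le0$, and is $1$ otherwise. Extend $E$ and $F$ by zero.

For the *levels* $\ell=0,\dots,\lceil\log_2(n\vee d)\rceil$, of which there are at most $2L$, put

$$m_\ell=\lceil n/2^\ell\rceil,\qquad r_\ell=\lceil d/2^\ell\rceil .$$

Fix a group $P$ of size $p$.

* If $p<m_\ell$, the level is *outer*. Let $P^+$ be the $m_\ell$ positions just after $P$, and $P^-$ the $m_\ell$ positions just before it.
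* If $p\ge m_\ell$, the level is *inner*. Let $P^+=P^-=P$.

Define the gap at column $k\in[d]$ and its noise scale:

$$g_\ell(Y,k)=\operatorname*{avg}_{P^+\times[k,k+r_\ell)}Y-\operatorname*{avg}_{P^-\times(k-r_\ell,k]}Y,\qquad h_\ell=\frac{\tau}{\sqrt{(m_\ell\vee p)\,r_\ell}}.$$

Lemma 2(c) and the monotonicity of the rows give $g_\ell(M,k)\ge0$. Also $h_{\ell+1}\le2h_\ell$.

Take a fresh sample $Y$. By (2), $|g_\ell(E,k)|\le2h_\ell$. Let $\ell(k)$ be **the first level with $g_\ell(Y,k)\le3h_\ell$**. It exists because the gap is zero at the last level. Put

$$\eta_k=h_{\ell(k)},\qquad q=q_P=p\|\eta\|^2/\tau^2 .$$

The number $q$ is the effective dimension of the group.

Define $d\times d$ averaging matrices $A^+$ and $A^-$ as follows. If $\ell(k)$ is inner and $r=r_{\ell(k)}$, their $k$-th columns are $\frac1r\mathbf 1_{[k,k+r)}$ and $\frac1r\mathbf 1_{(k-r,k]}$, restricted to $[d]$. Their other columns are zero. By (1), and since $1/r=p\eta_k^2/\tau^2$ in the inner case,

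$$\|A^\pm\|\le2,\qquad\|A^\pm\|_F^2\le q. \tag{6}$$

**Lemma 3.** There is a vector $f\ge0$ with $\|f\|^2\le8L\beta$ such that, for all $i,j$ in the core of $P$,

$$M_j-M_i\le5\eta+f+(\Theta A^+)_j-(\Theta A^-)_i .$$

*Proof.* Put $f_k=\max_\ell|g_\ell(F,k)|$. At each level,

$$\sum_k|g_\ell(F,k)|\le2\beta, \tag{7}$$

so $\|f\|^2\le8L\beta$. At $\ell=\ell(k)$ the stopping rule gives $g_\ell(M,k)\le5\eta_k+f_k$.

If $\ell$ is outer, Lemma 2(c) and the monotonicity of the rows give $M_{jk}-M_{ik}\le g_\ell(M,k)$. If $\ell$ is inner, monotonicity of the rows gives

$$M_{jk}-M_{ik}\le\operatorname*{avg}_{[k,k+r_\ell)}M_j-\operatorname*{avg}_{(k-r_\ell,k]}M_i=g_\ell(M,k)+(\Theta A^+)_{jk}-(\Theta A^-)_{ik}.\qquad∎$$

The next lemma is the only place where the formula for $D$ enters the upper bound.

**Lemma 4.** $\sum_Pq_P\lesssim1+L(D+\beta n/\tau)$.

*Proof.* Fix a level and write $m=m_\ell$ and $r=r_\ell$. We first show that the gaps telescope:

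$$\sum_Pp\sum_kg_\ell(M,k)\lesssim n(r-1)+d(m-1)\le2nd/2^\ell. \tag{8}$$

Let $\mu^\pm$ be the mean rows of $M$ over $P^\pm$. They are nondecreasing, with values in $[0,1]$. Shifting such a sequence by $t$ changes its sum over $[d]$ by at most $|t|$. Hence

$$\sum_kg_\ell(M,k)\le(r-1)+\sum_k(\mu_k^+-\mu_k^-).$$

The last sum vanishes unless $p<m$, which forces $m\ge2$. Also $\sum_Pp\le6n$. So it suffices to prove, for each $k$, that

$$\sum_{P:\,p<m}p\,(\mu_k^+-\mu_k^-)\le49m .$$

Fix $t\in(0,1)$. Call a position $x\in\mathbb Z$ high if $M_{xk}>t$, and low otherwise. Let $x_1$ be the first high position and $x_0$ the last low one. Suppose the interval $P^-\cup P\cup P^+$ contains both kinds. Then one of the following holds.

* It contains $x_0$ or $x_1$. Then every position of $P$ is at distance less than $2m$ from that point. By Lemma 2(d), such groups have total size at most $48m$.
* It lies inside $[x_1,x_0]$. This interval is tight by Lemma 2(b), so it contains at most one centre. There is thus at most one such group.

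For every other group, the proportions of high positions in $P^+$ and $P^-$ are equal. Integrating over $t$ gives the bound $49m$, and proves (8).

Now we count. If $\ell(k)>0$, then $g_\ell(M+F,k)>h_\ell$ at $\ell=\ell(k)-1$. Therefore, in all cases,

$$\eta_k^2\le h_0^2+4\sum_\ell\Big(\min\{h_\ell^2,\ h_\ell\, g_\ell(M,k)\}+h_\ell|g_\ell(F,k)|\Big).$$

Multiply by $p/\tau^2$ and sum over $k$ and $P$. The term $h_0^2$ contributes at most $6$. By (7) and $h_\ell\le\tau$, the terms in $F$ contribute $\lesssim L\beta n/\tau$.

For the remaining terms at level $\ell$, put $a=2^\ell\wedge n$ and $b=2^\ell\wedge d$. Then $h_\ell\le\tau\sqrt{ab/(nd)}$. By (8) and $\tau\ge\sigma$, these terms contribute at most a constant times

$$\min\{ab,\ s\sqrt{ab}/2^\ell\}.$$

This minimum is at most $nd$, and at most $s$. Since $x\wedge y\le x^{1/3}y^{2/3}$, it is also at most $(s\,ab/2^\ell)^{2/3}\le((n\wedge d)s)^{2/3}$. So it is at most $D$. ∎

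### Step 3. Denoise

We now estimate the two unknown matrices $\Theta A^\pm$ in Lemma 3. Fix a group and a sign. Write $A=A^\pm$, $X=\Theta A$ and $V=V_P$, and put

$$\kappa=\kappa_P=104\big(\tau^2(p+\sqrt{pq})+\beta p\big).$$

From three fresh samples form $X_t=JY^{(t)}_PA$ for $t=1,2,3$. Let $H$ be the orthogonal projection onto the eigenspaces of

$$G=\tfrac12(X_1X_2^\top+X_2X_1^\top)$$

with eigenvalue greater than $2\kappa$. Put

$$U=|HX_3|+\Gamma,\qquad\Gamma_{ik}=\tau\|H_i\|\,\|A_{\cdot k}\| .$$

The analysis uses the fact that a chain has nearly low rank.

**Lemma 5.** For every real $\theta\ge1$ there is a matrix $\Theta'$ of rank at most $4\theta L$ with $\|\Theta-\Theta'\|_F^2\le2V/\theta$.

*Proof.* Index the rows so that $\Theta_1\le\dots\le\Theta_p$. Split $[p]$ into the intervals on which $\lfloor\theta\log\frac{x}{p+1-x}\rfloor$ is constant. There are at most $2\theta\log p+2\le4\theta L$ of them. On each interval $[x,y]$, replace all rows by $\Theta_x$. We have

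$$\frac{(p+1)(y-x)}{x(p+1-y)}=\frac{y(p+1-x)}{x(p+1-y)}-1\le e^{1/\theta}-1\le\frac2\theta .$$

Here $x(p+1-y)$ is the number of intervals $[i,j]\subset[p]$ that contain $[x,y]$. So the squared error is at most

$$\sum_{[x,y]}(y-x)\|\Theta_y-\Theta_x\|^2\le\frac2{\theta p}\sum_{i<j}\ \sum_{[x,y]\subset[i,j]}\|\Theta_y-\Theta_x\|^2\le\frac2{\theta p}\sum_{i<j}\|\Theta_j-\Theta_i\|^2=\frac{2V}\theta .$$

The second inequality holds because the vectors $\Theta_y-\Theta_x$ are nonnegative and sum to at most $\Theta_j-\Theta_i$. ∎

**Lemma 6.** There is a matrix $Z\ge0$ such that $|X|\le U+Z$ and

$$\tau\sqrt p\,\|U\|_F+\|Z\|_F^2\lesssim L\kappa+\sqrt{L\kappa V}.$$

*Proof.* Write $X_t=\bar X_t+N_t$, where $N_t=JE_P^{(t)}A$. Then $\|\bar X_t-X\|_F\le\alpha:=2\sqrt{\beta p}$. By (3) and (6),

$$\|N_1\|\le\tau(\sqrt q+2\sqrt p),\qquad\|N_tB\|\le\gamma\|B\|\quad\text{with }\gamma:=4\tau\sqrt p,$$

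for any given $B$ of rank at most $p$ that is independent of $E^{(t)}$.

We use the second bound three times. For $N_2$, take $B=N_1^\top$, and also the projection onto the row space of $\bar X_1$. For $N_1$, take the projection onto the row space of $\bar X_2$. Let $v$ be any unit vector and put $y=\|X^\top v\|$. Expanding $v^\top Gv=\langle X_1^\top v,X_2^\top v\rangle$ gives

$$|v^\top Gv-y^2|\le2\alpha y+\alpha^2+2\gamma(y+\alpha)+\gamma\tau(\sqrt q+2\sqrt p)\le\tfrac12y^2+\kappa .$$

So $y^2\le6\kappa$ if $v$ is in the kernel of $H$, and $y^2\ge\frac23\kappa$ if $v$ is in its range. Since $\|X\|_F^2\le4V$, it follows that

$$\|(I-H)X\|^2\le6\kappa,\qquad\|H\|_F^2=\operatorname{rank}H\le6V/\kappa. \tag{9}$$

By (2), $|HN_3|\le\Gamma$. Hence $|X|\le U+Z$ with

$$Z=|(I-H)X|+|H(\bar X_3-X)| .$$

To bound $U$, note that $\|U\|_F\le2\sqrt V+\alpha+2\|\Gamma\|_F$. By (6) and (9), $\|\Gamma\|_F\le\tau\sqrt{6qV/\kappa}$. The definition of $\kappa$ then gives $\tau\sqrt p\,\|U\|_F\lesssim\kappa+\sqrt{\kappa V}$.

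To bound $Z$, control the largest $\lfloor4\theta L\rfloor$ singular values of $(I-H)X$ by (9). Control the others by the Eckart–Young theorem, comparing with the matrix $(I-H)\Theta'A$ from Lemma 5. This gives

$$\|(I-H)X\|_F^2\le24\theta L\kappa+8V/\theta .$$

Take $\theta=1+\sqrt{V/(L\kappa)}$, and use $\alpha^2\le\kappa$ for the other part of $Z$. ∎

### Step 4. Add the envelopes as tests

Write $U^\pm$ and $Z^\pm$ for the matrices of Step 3 for the two signs. For each group $P$ and each $i\in P$, add to $W$ the test

$$w_{P,i}=\min\{1,\ 5\eta+U_i^++U_i^-\}.$$

Call the resulting set $W'$. It contains at most $6n$ new tests.

**Lemma 7.** $\Phi(W',u)\lesssim u\big(K+\sqrt{K\,\Phi(W,16u)}\big)$.

*Proof.* Put $z_{P,i}=f+Z_i^++Z_i^-$. Consider two rows with $\Delta=M_j-M_i\ge0$ and $\|\Delta\|_{W'}\le u$. Since $W\subset W'$, they lie in the core of some group $P$. Lemmas 3 and 6, together with $\Delta\le1$, give

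$$\Delta\le w_{P,i}+w_{P,j}+z_{P,i}+z_{P,j}.$$

Take the inner product with $\Delta$. Use $\langle w,\Delta\rangle\le u\,\nu(w)$ and $\langle z,\Delta\rangle\le\|z\|^2+\frac14\|\Delta\|^2$. This yields

$$\|\Delta\|^2\le c_{P,i}+c_{P,j},\qquad c_{P,i}:=2u\,\nu(w_{P,i})+2\|z_{P,i}\|^2 .$$

A permutation involves each row in at most two pairs, so $\Phi(W',u)\le2\sum_P\sum_{i\in P}c_{P,i}$.

We have $\tau p\|\eta\|=\tau^2\sqrt{pq}\le\kappa$, as well as $\beta p\le\kappa$ and $p\|f\|^2\le L\kappa$. So Lemma 6 and Cauchy–Schwarz give

$$\Phi(W',u)\lesssim u\sum_P\big(L\kappa_P+\sqrt{L\kappa_PV_P}\big). \tag{10}$$

By Cauchy–Schwarz, Lemma 4 and $\beta\tau^{3/2}\le\tau^2+\beta$,

$$\sum_P\kappa_P\lesssim(\tau^2+\beta)n+\tau^2\Big(n\sum_Pq_P\Big)^{1/2}\lesssim\sqrt L\,\big(\tau^2(n+\sqrt{nD})+\beta n\big)\lesssim K/L .$$

Apply Cauchy–Schwarz once more in (10), and use Lemma 2(d). ∎

## 4. Proof of Theorem A

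**Proof of Proposition 1.** Put $W_0=\emptyset$ and $u_t=4\cdot16^{T-t}$. For $t=1,\dots,T$, run one round on $(W_{t-1},u_t)$ to get $W_t$. Use the last sample to sort the rows with $W_T$, as in Step 1, and output this order.

Let $y_t=\log\max\{1,\Phi(W_t,u_t)/K\}$. Since $\Phi\le nd$, we have $y_0\le L$. Lemma 7 gives $y_t\le\frac12y_{t-1}+\log(Cu_t)$ for a universal $C\ge1$. Hence

$$y_T\le2^{-T}L+\sum_{j\ge0}2^{-j}\log(4C\cdot16^j)\lesssim1 .$$

By Lemma 2(a), $\mathcal L(\hat\pi)\le\Phi(W_T,4)\lesssim K$.

For the running time, there are at most $6nT$ tests, and all window averages come from prefix sums. Each group needs two symmetric eigendecompositions of order $p$. Counting these as $O(p^3)$, the total cost is $O(L^2n^2(n+d))$ arithmetic operations. Up to logarithms, this is at most the cost $n^3+nd^2$ stated in [1]. ∎

**The full model.** Apply Proposition 1 with $\sigma=\zeta$ and $\beta=0$.

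**The Poisson model.** Put

$$S=5T+1\le8L,\qquad b=\lceil16L/\lambda\rceil,\qquad \beta=\mathbf 1\{b>1\}=\mathbf 1\{\lambda<16L\}.$$

Then $\beta b\le32\beta L/\lambda$. If $b>d$, the trivial bound $\mathcal L\le nd\le\beta nb$ suffices.

Otherwise, cut the columns into $d'=\lfloor d/b\rfloor$ blocks of length $b$, ignoring the remainder. Let $M'$ consist of the first column of each block. It is admissible.

A *cell* is one row within one block. It receives a Poisson number of observations with mean $\lambda b\ge16L$. By the Chernoff bound, every cell receives at least $\lambda b/2$ observations, except with probability at most $nde^{-\lambda b/8}\le e^{-L}$.

Condition on the locations of the observations, and suppose this event holds. In each cell, form $S$ disjoint batches of size $\lfloor\lambda b/(2S)\rfloor\ge\lambda b/(4S)$, and average each batch. This gives $S$ independent matrices $M'+F+E$ with

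$$\sigma^2=4S\zeta^2/(\lambda b).$$

The entry $F_{ik}$ lies between $0$ and the increase of row $i$ within block $k$. So each row of $F$ has $\ell_1$ norm at most $\beta$, and Proposition 1 applies to $M'$.

It remains to return to $M$. For a difference $\Delta$ of two rows, the sequence $(\Delta_k^2)$ lies in $[0,1]$ and has total variation at most $4$. Hence

$$\|M_i-M_j\|^2\le b\|M'_i-M'_j\|^2+5(b-1).$$

Let $R'$ be the rate for dimensions $n\times d'$. Since $D$ is nondecreasing in $d$ and in $s$,

$$bR'(\sigma)\le R(\sigma\sqrt b)\le4S\,R(\zeta/\sqrt\lambda).$$

Bounding the loss by $nd$ on the failure events, we obtain

$$\mathbb E\,\mathcal L(\hat\pi)\lesssim SL^{5/2}R(\zeta/\sqrt\lambda)+L^{3/2}\beta nb+nde^{-L}.$$

Since $S\lesssim\sqrt L$, this proves A.2. ∎

## 5. Proof of Theorem B

Put $\sigma=\zeta/\sqrt\Upsilon$ or $\sigma=\zeta/\sqrt\lambda$, according to the model. It suffices to prove each summand of the bound separately, capped at $nd$.

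In each construction the rows are paired, and independent fair bits $\xi$ choose the *high* row of each pair. The other row is *low*. We say that $\hat\pi$ *errs* on a pair if it puts the high row before the low row.

**The term $\frac n\lambda e^{-2\lambda}$.** Let $d_0=d\wedge\lceil1/\lambda\rceil$, and use $\lfloor n/2\rfloor$ pairs. Low rows are $0$ on the first $d_0$ columns. All other entries are $1$. Each error costs at least $d_0$.

With probability $e^{-2\lambda d_0}$ a pair has no observation in these columns. In that case $\hat\pi$ errs on it with probability $\frac12$. The risk is therefore $\gtrsim nd_0e^{-2\lambda d_0}$. This equals $ne^{-2\lambda}$ for $\lambda\ge1$, and is $\gtrsim(n/\lambda)\wedge nd$ for $\lambda<1$.

From now on, assume $\zeta>0$.

**A staircase prior.** Choose positive integers $a\le n/2$ and $b\le d$, a height $h\le1/(2a+2b)$, and $\epsilon\in(0,1]$ with $\epsilon=1$ or $\epsilon b\ge4$.

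Form $a$ bands of $m=\lfloor n/(2a)\rfloor$ pairs of rows, and $b$ blocks of $r=\lfloor d/b\rfloor$ columns. Number both from $0$. On the rectangle formed by band $i$ and block $k$, set $M=2h(i+k)$. Set the leftover entries to $1$. Let $\mathbb P_0$ be the law of the data for this matrix.

Now *mark* each rectangle independently with probability $\epsilon$, and add $h$ to the high rows of each marked rectangle. The result is admissible. Let $\mathbb P_\xi$ be the law of the data given $\xi$, averaged over the marks. We claim that

$$\max_\xi\mathrm{KL}(\mathbb P_\xi\,\|\,\mathbb P_0)\le am/32\quad\Longrightarrow\quad\mathbb E\,\mathcal L(\hat\pi)\ge\epsilon h^2nd/64. \tag{11}$$

Let $Q$ be $am/2$ minus the number of errors. If the data have law $\mathbb P_0$, independently of $\xi$, the number of errors is Binomial$(am,\frac12)$. So $\mathbb E_0e^{Q/2}\le e^{am/32}$. The Donsker–Varadhan inequality gives

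$$\mathbb E\,Q/2\le\max_\xi\mathrm{KL}(\mathbb P_\xi\,\|\,\mathbb P_0)+\log\mathbb E_0e^{Q/2}\le am/16 .$$

Hence the expected number of errors is at least $3am/8$.

In $M^*$, the low rows of a band occupy $m$ fixed positions, and its high rows occupy the next $m$. An error puts at least one row of the pair outside its own $m$ positions. This costs at least $rh^2N$, where $N$ is the number of marks in the band. Bounding a covariance by Cauchy–Schwarz,

$$\mathbb E[N\mathbf 1_{\rm error}]\ge\epsilon b\,\mathbb P(\text{error})-\tfrac12\sqrt{\epsilon(1-\epsilon)b}\ge\epsilon b\big(\mathbb P(\text{error})-\tfrac14\big).$$

Summing over the pairs gives risk at least $rh^2\epsilon b\cdot am/8$. Since $am\ge n/4$ and $br\ge d/2$, (11) follows.

**The term $n\sigma^2$.** Take $a=b=\epsilon=1$ and $h=\frac14\min\{1,\sigma/\sqrt d\}$. In both models the divergence is $mdh^2/(2\sigma^2)\le m/32$. So (11) gives risk $\gtrsim n\sigma^2\wedge nd$.

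**The term $\sigma^2\sqrt{nD}$.** We may assume $D\ge n$, since otherwise the previous term dominates.

Factor $D=\bar a\bar b$ with real $\bar a\in[1,n]$ and $\bar b\in[1,d]$, as evenly as possible. Then $\bar a\vee\bar b=\max\{\sqrt D,\ D/(n\wedge d)\}$. The definition of $D$ gives $(\bar a\vee\bar b)\sqrt D\le s$. Take

$$a=1\vee\lfloor\bar a/2\rfloor,\qquad b=\lfloor\bar b\rfloor,\qquad h=\frac{\sqrt D}{100\,s},\qquad\epsilon=1\wedge4\sqrt{m/b}.$$

These choices meet the constraints of the prior, and $D/8\le ab\le D$. It follows that

$$\epsilon\ge\sqrt{n/D},\qquad h^2nd=10^{-4}\sigma^2D,\qquad mrh^2/\sigma^2\le4\cdot10^{-4}.$$

In the Poisson model we may assume $h\le\zeta$. Indeed, $h>\zeta$ implies $\lambda<D/(nd)\le1$. Using $n\le D\le s$, we then have

$$\sigma^2\sqrt{nD}\le\sigma^2D\le nd/D<1/\lambda,$$

and the first construction already gives the bound.

Let $\chi^2$ be the chi-square divergence of the data in a marked rectangle from the data in an unmarked one. Then

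$$1+\chi^2=\begin{cases}\exp(mrh^2/\sigma^2)&\text{in the full model,}\\ \exp\big(\lambda mr(e^{h^2/\zeta^2}-1)\big)&\text{in the Poisson model.}\end{cases}$$

Both expressions are at most $\exp(2mrh^2/\sigma^2)$, so $\chi^2\le1/512$.

Given $\xi$, the $ab$ rectangles are independent. Marking with probability $\epsilon$ multiplies the chi-square divergence by $\epsilon^2$. Since KL is at most chi-square,

$$\mathrm{KL}(\mathbb P_\xi\,\|\,\mathbb P_0)\le ab\,\epsilon^2\chi^2\le am/32 .$$

By (11), the risk is $\gtrsim\epsilon h^2nd\gtrsim\sigma^2\sqrt{nD}$. ∎
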